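\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[lmargin=1.2in, rmargin=1.2in, tmargin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Twisting morphisms and the templicial homotopy coherent nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\SSet}{SSet}
\DeclareMathOperator{\Quiv}{Quiv}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Tw}{Tw}

\newcommand{\fint}{\mathbf{\Delta}_{f}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\nec}{\mathcal{N}ec}
\newcommand{\ts}{S_{\otimes}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{Thm}{Theorem}[section]
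\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Not}[Thm]{Notation}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{abstract}
Lowen and Mertens showed that categories enriched in the simplicial objects of a monoidal category $\V$ have a homotopy coherent nerve. It is a right-adjoint functor to templicial objects, it agrees with Cordier's nerve for $\V=\Set$, and it takes locally Kan categories to quasi-categories in $\V$. We give a direct proof of this theorem. The nerve is obtained as a terminal object in a category of graded coalgebras, and its faces, its degeneracies and its universal property all follow from terminality. The proof needs neither necklace categories, nor Day convolution, nor Dugger and Spivak's description of the categorification functor.
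\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main goal}

Cordier's homotopy coherent nerve \cite{Cor82} turns simplicial categories into simplicial sets, and by a theorem of Cordier and Porter \cite{CP86} it turns locally Kan ones into quasi-categories. When $\Set$ is replaced by a non-cartesian monoidal category $\V$, the outer faces of a nerve are no longer defined. Building on work of Leinster \cite{Lei00}, Lowen and Mertens \cite{LM23} therefore introduced the category $\ts\V$ of \emph{templicial objects}, in which comultiplications take the place of the outer faces, together with a notion of \emph{quasi-category in $\V$}. Our goal is a simpler proof of their main theorem. We write $\V\Cat_{\Delta}$ for the category of small categories enriched in simplicial objects of $\V$.

\begin{Thm*}[Lowen--Mertens]
Every bicomplete symmetric monoidal closed category $\V$ admits a right-adjoint functor
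$$
N^{hc}_{\V}: \V\Cat_{\Delta}\rightarrow \ts\V
$$
such that:
\begin{enumerate}[1.]
\item for $\V=\Set$, it is isomorphic to Cordier's homotopy coherent nerve;
\item $N^{hc}_{\V}(\cC)$ is a quasi-category in $\V$ whenever the underlying simplicial category of $\cC$ is locally Kan.
\end{enumerate}
\end{Thm*}

The functor we construct is isomorphic to theirs (Remark \ref{rem:same}).

\subsection{Twisting morphisms and graded coalgebras}

The proof in \cite{LM23} passes through \emph{necklace categories}, that is, categories enriched in presheaves on necklaces under Day convolution. Templicial objects are shown to be coreflective among these, with one induction for the objects of the coreflection, one for its operators and one for its universal property. A second adjunction is built from weighted colimits and shown to be monoidal. Item 1 is then deduced from Dugger and Spivak's computation of the mapping spaces of the categorification of a simplicial set \cite{DS11}. The later treatment of general nerves in \cite{Mer24} relies on the same coreflection.

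We use no intermediate enriched categories. Instead we write down what a morphism from a templicial object $X$ to the nerve of $\cC$ should be: a family of cubes of morphisms $X_{n}\rightarrow \cC$ which is multiplicative and natural in $[n]$. We call this a \emph{twisting morphism}. The main simplification is that \emph{faces and degeneracies can be ignored when the nerve is constructed}. Graded coalgebras equipped with a multiplicative family of cubes form a category with a terminal object. Faces, degeneracies and naturality together amount to an algebra structure for a monad on this category. Now a terminal object is an algebra for any monad, in a unique way, and it is the terminal algebra. This gives the operators of the nerve, all their identities and its universal property at once. The left-adjoint is then defined by generators and relations, and item 1 is a matter of reading off the twisting morphisms on $\Delta^{n}$.

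Several ideas come from earlier work. Representing a bifunctor of twisting morphisms in each variable is the classical route to the bar-cobar adjunction, going back to Brown's twisting cochains \cite{Bro59}. Our terminal object is an analogue of Sweedler's universal measuring coalgebra \cite{Swe69}, which Anel and Joyal \cite{AJ13} used to describe the bar construction. Holstein and Lazarev \cite{HL20} describe the dg-nerve by twisting cochains, and H\"ormann \cite{Hor25} treats the strict nerve of a monoid as a bar construction. The limit in Construction \ref{con:B} is that of \cite[Construction 3.11]{LM23} in the case at hand. Finally, horns are filled by the classical open box argument \cite{CP86}, \cite[Proposition 1.1.5.10]{Lur09}, adapted to the templicial setting along the lines of \cite[\S 5.1--5.2]{LM23}. We give this argument in full.

\subsection{Overview of the paper}

Section \ref{sec:temp} recalls the notions which occur in the statement of the theorem. This is all that we take from \cite{LM23}. In Section \ref{sec:tw} we construct the universal twisting morphism. In Section \ref{sec:nerve} we obtain the adjunction (Corollary \ref{cor:adj}) and item 1 (Proposition \ref{prop:classical}). Item 2 is Theorem \ref{thm:horn}. Its proof uses the one fact from homotopy theory that we need, the homotopy extension property of Kan complexes.

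\subsection{Notations and conventions}

\begin{enumerate}[1.]
\item We fix a bicomplete symmetric monoidal closed category $(\V,\otimes,I)$. We put $U=\V(I,-):\V\rightarrow\Set$ and write $F$ for its left-adjoint. Associativity constraints are suppressed.

\item For a set $S$, the category of \emph{quivers} $\V\Quiv_{S}=\V^{S\times S}$ is bicomplete. It is monoidal for $(Q\otimes Q')(a,b)=\coprod_{c}Q(a,c)\otimes Q'(c,b)$, and this product preserves colimits in each variable. The unit $I_{S}$ is $I$ on the diagonal and initial elsewhere. A map of sets $f$ induces a lax monoidal functor $f^{*}$, with $(f^{*}Q)(a,b)=Q(fa,fb)$. Its left-adjoint $f_{!}$ carries the adjoint colax monoidal structure.

\item The category $S\V$ of simplicial objects in $\V$ has the levelwise monoidal product. An $S\V$-category $\cC$ with object set $O$ is a monoid in $S\V\Quiv_{O}$. Equivalently, it is a simplicial object $r\mapsto(\cC_{r},m,u)$ in monoids in $\V\Quiv_{O}$. A functor $\cD\rightarrow\cC$ consists of a map $f$ on objects and a monoid morphism $\cD\rightarrow f^{*}\cC$. The underlying simplicial category $\mathcal{U}\cC$ has mapping spaces $U\cC(a,b)$.

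\item We write $\fint\subseteq\simp$ for the subcategory of maps $[m]\rightarrow[n]$ preserving both endpoints. It is monoidal under concatenation, $[k]+[l]=[k+l]$. Every map in $\fint$ with domain $[k+l]$ is uniquely a sum $f+g$ of maps with domains $[k]$ and $[l]$. The only map with domain $[0]$ is the identity.
\end{enumerate}

\section{Templicial objects and quasi-categories}\label{sec:temp}

We recall the definitions from \cite{LM23}, separating the coalgebraic part of a templicial object from the rest.

\subsection{Templicial objects}

A \emph{graded coalgebra} in a monoidal category $(\W,\otimes,I)$ is a sequence of objects $(X_{n})_{n\geq0}$ with coassociative morphisms $\mu_{k,l}:X_{k+l}\rightarrow X_{k}\otimes X_{l}$ for $k,l\geq 0$ and a counit $\epsilon:X_{0}\rightarrow I$. Morphisms of graded coalgebras are sequences $(\alpha_{n})_{n\geq 0}$ which respect $\mu$ and $\epsilon$. A \emph{colax monoidal functor} $\fint^{op}\rightarrow\W$ is a graded coalgebra together with an extension of $[n]\mapsto X_{n}$ to a functor, such that
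\begin{equation}\label{eq:colax}
\mu_{k,l}\,X(f+g)=(X(f)\otimes X(g))\,\mu_{p,q}
\end{equation}
for all $f:[k]\rightarrow[p]$ and $g:[l]\rightarrow[q]$ in $\fint$. Monoidal natural transformations are the morphisms of graded coalgebras which are natural in $[n]$.

\begin{Def}
A \emph{templicial object} $(X,S)$ consists of a set $S$ and a colax monoidal functor $X:\fint^{op}\rightarrow\V\Quiv_{S}$ whose counit is invertible. A morphism $(X,S)\rightarrow(Y,S')$ in $\ts\V$ consists of a map $f:S\rightarrow S'$ and a monoidal natural transformation $f_{!}X\rightarrow Y$.
\end{Def}

A simplicial set $K$ gives a templicial object $\tilde{F}(K)$ with vertex set $K_{0}$. Here $\tilde{F}(K)_{n}(a,b)$ is $F$ of the set of $n$-simplices running from $a$ to $b$, and $\mu_{k,l}$ sends a simplex to its front $k$-face and its back $l$-face. For $\V=\Set$, the functor $\tilde{F}:\SSet\rightarrow\ts\V$ is an equivalence (\cite[Proposition 3.1.7]{Lei00}, \cite[\S 2.1]{LM23}). Item 1 of the theorem is to be read through this equivalence.

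\subsection{Quasi-categories in $\V$}\label{sub:qcat}

A \emph{necklace} $T=\Delta^{n_{1}}\vee\dots\vee\Delta^{n_{p}}$, with $p\geq 0$ and all $n_{i}>0$, is a string of simplices, its \emph{beads}, in which the last vertex of each is glued to the first vertex of the next. The endpoints of the beads are the \emph{joints}. Necklaces form a category $\nec$, whose morphisms are the \emph{bipointed} simplicial maps, that is, those preserving the first and the last vertex.

A templicial object $(X,S)$ determines a functor $X_{\bullet}:\nec^{op}\rightarrow\V\Quiv_{S}$ with $X_{T}=X_{n_{1}}\otimes\dots\otimes X_{n_{p}}$ \cite[Construction 3.9]{LM23}. It sends a map $f$ of $\fint$ to $X(f)$, the inclusion $\nu_{k,l}:\Delta^{k}\vee\Delta^{l}\hookrightarrow\Delta^{k+l}$ to $\mu_{k,l}$, and wedges of maps to tensor products. We write $g^{*}$ for its value on a map $g$.

\begin{Def}
A templicial object $(X,S)$ is a \emph{quasi-category in $\V$} if, for all $a,b\in S$ and $0<j<n$, every morphism $\tilde{F}(\Lambda^{n}_{j})_{\bullet}(0,n)\rightarrow X_{\bullet}(a,b)$ in $\V^{\nec^{op}}$ extends to $\tilde{F}(\Delta^{n})_{\bullet}(0,n)$.
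\end{Def}

The object $\tilde{F}(K)_{T}(0,n)$ is $F$ of the set of bipointed maps $T\rightarrow(K,0,n)$. So by the adjunction $F\dashv U$ and Yoneda's lemma, the definition reads as follows. Call \emph{horn} a family of elements $h_{g}\in UX_{T}(a,b)$, indexed by the necklace maps $g:T\rightarrow\Delta^{n}$ which land in $\Lambda^{n}_{j}$, such that $h_{ge}=e^{*}h_{g}$ for all necklace maps $e:T'\rightarrow T$. Then every horn must have a \emph{filler}, that is, an element $z\in UX_{n}(a,b)$ with $g^{*}z=h_{g}$ for all such $g$.

\section{The universal twisting morphism}\label{sec:tw}

In this section we fix an $S\V$-category $\cC$ with object set $O$, and we put $\W=\V\Quiv_{O}$. We first construct the graded coalgebra underlying the nerve of $\cC$, and then show that the remaining structure comes for free.

\subsection{Measurings and twisting morphisms}

\begin{Not}
Let $P_{n}$ be the nerve of the poset of subsets of $[n]$ containing $0$ and $n$, ordered by inclusion. Thus $P_{0}$ is a point $*$. For $n>0$ we have $P_{n}\simeq(\Delta^{1})^{n-1}$, where the $i$th coordinate is $1$ on the subsets containing $i$. A map $f:[m]\rightarrow[n]$ in $\fint$ induces $P_{m}\rightarrow P_{n}:s\mapsto fs$ by taking images. Concatenation of subsets, $A+A'=A\cup(k+A')$, induces $P_{k}\times P_{l}\rightarrow P_{k+l}:(s,t)\mapsto s+t$. This operation is associative with unit $*$, and $(f+g)(s+t)=fs+gt$.

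For $Z\in\W$, let $\langle Z,\cC\rangle$ be the simplicial set $r\mapsto\W(Z,\cC_{r})$. The formula $\varphi\cdot\psi=m(\varphi\otimes\psi)$ defines simplicial maps $\langle Z,\cC\rangle\times\langle Z',\cC\rangle\rightarrow\langle Z\otimes Z',\cC\rangle$. This product is associative with unit $u$.
\end{Not}

\begin{Def}
A \emph{measuring} on a graded coalgebra $X$ in $\W$ is a family of simplicial maps $\tau:P_{n}\rightarrow\langle X_{n},\cC\rangle$, for $n\geq0$, such that
\begin{equation}\tag{M}\label{eq:M}
\tau(s+t)=(\tau(s)\cdot\tau(t))\,\mu_{k,l}\qquad\text{and}\qquad\tau(*)=u\epsilon
\end{equation}
for all simplices $(s,t)$ of $P_{k}\times P_{l}$. The pairs $(X,\tau)$ form a category $\cM$. A morphism $(X,\tau)\rightarrow(X',\tau')$ is a morphism of graded coalgebras $\alpha$ with $\tau'(s)\alpha_{n}=\tau(s)$ for all simplices $s$ of $P_{n}$.

If $X:\fint^{op}\rightarrow\W$ is a colax monoidal functor, then a \emph{twisting morphism} $X\rightarrow\cC$ is a measuring $\tau$ such that
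\begin{equation}\tag{T}\label{eq:T}
\tau(fs)=\tau(s)\,X(f)
\end{equation}
for all $f:[m]\rightarrow[n]$ in $\fint$ and all simplices $s$ of $P_{m}$.
\end{Def}

\subsection{The terminal measuring}

\begin{Con}\label{con:B}
We construct an object $(B,\pi)$ of $\cM$ degree by degree. Put $B_{0}=I_{O}$, $\epsilon=\id$ and $\pi(*)=u$. In every degree, $\mu_{0,n}$ and $\mu_{n,0}$ will be the unit constraints. Hence counitality is automatic, and so are coassociativity and \eqref{eq:M} when one of the indices is $0$.

Let $n>0$ and suppose $B$, $\mu$ and $\pi$ are given in degrees below $n$. An \emph{$n$-datum} on $Z\in\W$ consists of morphisms $x_{k}:Z\rightarrow B_{k}\otimes B_{n-k}$ for $0<k<n$ and a simplicial map $\omega:P_{n}\rightarrow\langle Z,\cC\rangle$, such that
\begin{align}
(\id\otimes\mu_{l-k,n-l})\,x_{k}&=(\mu_{k,l-k}\otimes\id)\,x_{l}&&\text{for }0<k<l<n,\tag{D1}\label{eq:D1}\\
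\omega(s+t)&=(\pi(s)\cdot\pi(t))\,x_{k}&&\text{on }P_{k}\times P_{n-k},\ 0<k<n.\tag{D2}\label{eq:D2}
\end{align}
An $n$-datum is a cone from $Z$ to a small diagram in $\W$ which does not depend on $Z$. The objects of this diagram are the double and triple tensor products above, and one copy of $\cC_{r}$ for each $r$-simplex of $P_{n}$. Its arrows are the morphisms $\id\otimes\mu$, $\mu\otimes\id$ and $\pi(s)\cdot\pi(t)$, and the simplicial operators of $\cC$.

Let $B_{n}$ be the limit of this diagram, and denote its universal $n$-datum by $((\mu_{k,n-k})_{k},\pi)$. For this datum, \eqref{eq:D1} and \eqref{eq:D2} are the remaining cases of coassociativity and of \eqref{eq:M} in degree $n$. By construction we have a bijection
\begin{equation}\label{eq:data}
\W(Z,B_{n})\xrightarrow{\ \sim\ }\{n\text{-data on }Z\}:\ z\mapsto\big((\mu_{k,n-k}z)_{k},\ \pi(-)z\big).
\end{equation}
\end{Con}

\begin{Lem}\label{lem:terminal}
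The pair $(B,\pi)$ is a terminal object of $\cM$.
\end{Lem}
\begin{proof}
Let $(X,\tau)\in\cM$. A morphism $\alpha$ to $(B,\pi)$ must have $\alpha_{0}=\epsilon$. This choice respects $\pi$ in degree $0$. By counitality, it also makes compatibility with $\mu_{0,n}$ and $\mu_{n,0}$ automatic for all $n$. Let $n>0$ and suppose $\alpha$ is given in degrees below $n$. The morphisms $x_{k}=(\alpha_{k}\otimes\alpha_{n-k})\mu_{k,n-k}$ and the map $\omega=\tau$ form an $n$-datum on $X_{n}$, by the coassociativity of $X$, by \eqref{eq:M} and by the properties of $\alpha$ in lower degrees. The remaining conditions on $\alpha_{n}$ say exactly that it corresponds to this datum under \eqref{eq:data}. So $\alpha_{n}$ exists and is unique.
\end{proof}

\subsection{Faces and degeneracies}

\begin{Prop}\label{prop:universal}
The graded coalgebra $B$ extends uniquely to a colax monoidal functor for which $\pi$ is a twisting morphism. For every colax monoidal functor $X:\fint^{op}\rightarrow\W$, composition with $\pi$ is a bijection from monoidal natural transformations $X\rightarrow B$ to twisting morphisms $X\rightarrow\cC$.
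\end{Prop}
\begin{proof}
Functors $\fint^{op}\rightarrow\W$ are the algebras for the following monad $\TT$ on sequences of objects of $\W$:
$$
(\TT X)_{m}=\coprod_{f:[m]\rightarrow[n]\text{ in }\fint}X_{n},\qquad\text{with coprojections }\iota_{f}.
$$
The unit is $\iota_{\id}$, and the multiplication composed with $\iota_{g}\iota_{f}$ is $\iota_{fg}$. An action $a:\TT X\rightarrow X$ corresponds to the functor $X(f)=a\iota_{f}$.

We lift $\TT$ to $\cM$. Given $(X,\tau)\in\cM$, equip $\TT X$ with the counit of $(\TT X)_{0}=X_{0}$ and with
\begin{equation}\label{eq:lift}
\mu_{k,l}\,\iota_{f+g}=(\iota_{f}\otimes\iota_{g})\,\mu_{p,q},\qquad\tau(s)\,\iota_{f}=\tau(fs),
\end{equation}
where $f:[k]\rightarrow[p]$, $g:[l]\rightarrow[q]$ and $s$ is a simplex of $P_{k}$. The first formula defines $\mu_{k,l}$ because maps out of $[k+l]$ split uniquely. Coassociativity on the summand $f+g+h$ and counitality on the summand $f$ follow from those of $X$. Condition \eqref{eq:M} holds in degree $0$, and
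$$
\tau(s+t)\,\iota_{f+g}=\tau(fs+gt)=(\tau(fs)\cdot\tau(gt))\,\mu_{p,q}=(\tau(s)\cdot\tau(t))\,\mu_{k,l}\,\iota_{f+g}.
$$
Thus $\TT$ is an endofunctor of $\cM$. Its unit lies in $\cM$ because $\id+\id=\id$ and $\id s=s$. Its multiplication lies in $\cM$ because $(f+f')(g+g')=fg+f'g'$ and $(fg)s=f(gs)$.

By \eqref{eq:lift}, an action $\TT X\rightarrow X$ is a morphism of $\cM$ if and only if \eqref{eq:colax} and \eqref{eq:T} hold. So the $\TT$-algebras in $\cM$ are the colax monoidal functors equipped with a twisting morphism to $\cC$. Their morphisms are the monoidal natural transformations which respect the twisting morphisms.

By Lemma \ref{lem:terminal}, there is exactly one morphism $\TT B\rightarrow B$ in $\cM$, and any two parallel morphisms of $\cM$ with target $B$ are equal. Hence $\TT B\rightarrow B$ satisfies the algebra axioms. For the same reason, the unique morphism from any $\TT$-algebra to $B$ is a morphism of algebras. These are the two assertions.
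\end{proof}

\section{The templicial homotopy coherent nerve}\label{sec:nerve}

We now let $\cC$ and the vertex sets vary. Both the nerve and its left-adjoint represent the bifunctor of twisting morphisms.

\subsection{The adjunction}

\begin{Def}
The \emph{templicial homotopy coherent nerve} $N^{hc}_{\V}(\cC)$ of a small $S\V$-category $\cC$ is the pair $(B,\Ob(\cC))$ of Proposition \ref{prop:universal}. It is a templicial object since the counit of $B$ is an identity.
\end{Def}

For a templicial object $(X,S)$, let $\Tw(X,\cC)$ be the set of pairs $(f,\tau)$, where $f:S\rightarrow\Ob(\cC)$ is a map and $\tau:X\rightarrow f^{*}\cC$ is a twisting morphism. The adjunction $f_{!}\dashv f^{*}$ identifies such $\tau$ with twisting morphisms $f_{!}X\rightarrow\cC$: both are families of morphisms $X_{n}(a,b)\rightarrow\cC_{r}(fa,fb)$, subject to the same equations. These families can be composed with templicial morphisms on one side and with $S\V$-functors on the other, so $\Tw$ is a functor $(\ts\V)^{op}\times\V\Cat_{\Delta}\rightarrow\Set$. Applying Proposition \ref{prop:universal} to $f_{!}X$ for every $f$, we find that composition with $\pi$ is a bijection, natural in $X$:
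\begin{equation}\label{eq:right}
\ts\V(X,N^{hc}_{\V}(\cC))\simeq\Tw(X,\cC).
\end{equation}

\begin{Prop}\label{prop:left}
For every templicial object $(X,S)$, there are an $S\V$-category $\mathfrak{C}_{\V}[X]$ and a bijection $\V\Cat_{\Delta}(\mathfrak{C}_{\V}[X],\cC)\simeq\Tw(X,\cC)$, natural in $\cC$.
\end{Prop}
\begin{proof}
We work in $S\V\Quiv_{S}$. For a simplicial set $K$ and $Z\in\V\Quiv_{S}$, define $K\odot Z$ by $(K\odot Z)_{r}=\coprod_{K_{r}}Z$. For a monoid $\cD$, quiver morphisms $K\odot Z\rightarrow\cD$ are the same as simplicial maps $K\rightarrow\langle Z,\cD\rangle$.

Let $\cG=\coprod_{p\geq0}G^{\otimes p}$ be the free monoid on $G=\coprod_{n\geq0}P_{n}\odot X_{n}$. It comes with tautological maps $\gamma:P_{n}\rightarrow\langle X_{n},\cG\rangle$, and $H\mapsto H\gamma$ identifies monoid morphisms $\cG\rightarrow\cD$ with arbitrary families of simplicial maps $P_{n}\rightarrow\langle X_{n},\cD\rangle$. The left and right hand sides of \eqref{eq:M} and \eqref{eq:T}, written out for $\gamma$, define two quiver morphisms $\rho,\rho':R\rightarrow\cG$, where
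$$
R=\coprod_{k,l\geq0}(P_{k}\times P_{l})\odot X_{k+l}\ \amalg\ (P_{0}\odot X_{0})\ \amalg\coprod_{[m]\rightarrow[n]\text{ in }\fint}P_{m}\odot X_{n}.
$$
Then $H\gamma$ is a twisting morphism if and only if $H\rho=H\rho'$.

Let $\mathfrak{C}_{\V}[X]$ be the coequaliser of the two morphisms $\cG\otimes R\otimes\cG\rightrightarrows\cG$ given by applying $\rho$ or $\rho'$ and multiplying. Since $\otimes$ preserves coequalisers in each variable, the monoid structure of $\cG$ descends to $\mathfrak{C}_{\V}[X]$. A monoid morphism $H$ factors through this quotient if and only if $H\rho=H\rho'$. It remains to take $\cD=f^{*}\cC$ for all maps $f:S\rightarrow\Ob(\cC)$.
\end{proof}

\begin{Cor}\label{cor:adj}
The assignments $\mathfrak{C}_{\V}$ and $N^{hc}_{\V}$ extend to an adjunction
$$
\mathfrak{C}_{\V}:\ts\V\rightleftarrows\V\Cat_{\Delta}:N^{hc}_{\V}.
$$
\end{Cor}
\begin{proof}
By Yoneda's lemma, they extend uniquely to functors for which \eqref{eq:right} and the bijection of Proposition \ref{prop:left} are natural in both variables.
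\end{proof}

\begin{Rem}\label{rem:same}
Although the proof does not need this, let us check that we have constructed the functor of \cite[Definition 4.9]{LM23}. There the nerve is $\mathfrak{n}(\cC)^{temp}$, for a necklace category $\mathfrak{n}(\cC)$. Morphisms from a quiver $Z$ to its values on $\Delta^{n}$ and on $\Delta^{k}\vee\Delta^{l}$ are simplicial maps to $\langle Z,\cC\rangle$ from $P_{n}$ and from $P_{k}\times P_{l}$, respectively. So the cones over the diagram defining $\mathfrak{n}(\cC)^{temp}_{n}$ in \cite[Construction 3.11]{LM23} are our $n$-data, and by induction the two objects of $\cM$ agree. The operators are defined there by the equations \eqref{eq:colax} and \eqref{eq:T}, so they agree with ours by Proposition \ref{prop:universal}. Both constructions send an $S\V$-functor to a templicial morphism compatible with the maps $\pi$, and such a morphism is unique by \eqref{eq:right}.
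\end{Rem}

\subsection{Comparison with the classical nerve}

Let $\mathfrak{C}[\Delta^{n}]$ be the simplicial category of \cite[\S 1.1.5]{Lur09}. Its objects are $0,\dots,n$. The mapping space from $i$ to $j$ is the nerve of the poset of subsets of $[n]$ with minimum $i$ and maximum $j$, and composition is union. Monotone maps act by taking images. Cordier's nerve of a simplicial category $\cD$ is $N^{hc}(\cD)_{n}=\Cat_{\Delta}(\mathfrak{C}[\Delta^{n}],\cD)$, where $\Cat_{\Delta}$ is the category of small simplicial categories.

\begin{Prop}\label{prop:classical}
There is a bijection
$$
\ts\V(\tilde{F}(\Delta^{n}),N^{hc}_{\V}(\cC))\simeq N^{hc}(\mathcal{U}\cC)_{n},
$$
natural in $[n]\in\simp$ and in $\cC$. In particular, $N^{hc}_{\Set}$ is isomorphic to $N^{hc}$.
\end{Prop}
\begin{proof}
By \eqref{eq:right}, an element on the left consists of a map $f:[n]\rightarrow\Ob(\cC)$ and, for every $\sigma:[m]\rightarrow[n]$ in $\simp$, a simplicial map $\tau_{\sigma}:P_{m}\rightarrow U\cC(f\sigma(0),f\sigma(m))$. Condition \eqref{eq:T} says that $\tau_{\sigma}(gs)=\tau_{\sigma g}(s)$ for $g$ in $\fint$. Condition \eqref{eq:M} says that $\tau_{\sigma}$ is an identity when $m=0$, and that $\tau_{\sigma}(s+t)$ is the composite of $\tau_{\sigma'}(s)$ and $\tau_{\sigma''}(t)$, for the front and back faces $\sigma'$ and $\sigma''$ of $\sigma$.

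Taking images under $\sigma$ gives a map $\sigma_{*}:P_{m}\rightarrow\mathfrak{C}[\Delta^{n}](\sigma(0),\sigma(m))$. A simplicial functor $H:\mathfrak{C}[\Delta^{n}]\rightarrow\mathcal{U}\cC$ thus gives a family $\tau_{\sigma}=H\sigma_{*}$ as above, naturally in $[n]$ and $\cC$.

Conversely, let $(f,\tau)$ be given. If $\kappa$ is the inclusion of an interval $\{i,i+1,\dots,j\}$ in $[n]$, then $\kappa_{*}$ is an isomorphism. So the equations $H\kappa_{*}=\tau_{\kappa}$ define $H$ uniquely on all non-empty mapping spaces. Condition \eqref{eq:M} for intervals says that $H$ is a functor. Every $\sigma$ factors as $\kappa g$ with $\kappa$ an interval and $g$ in $\fint$, so \eqref{eq:T} gives $\tau_{\sigma}=H\sigma_{*}$ for all $\sigma$.

For $\V=\Set$, the left hand side is the set of $n$-simplices of the simplicial set which corresponds to $N^{hc}_{\Set}(\cC)$ under $\tilde{F}$.
\end{proof}

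\section{Horn filling}\label{sec:horn}

We show that an inner horn in the nerve determines an open box in a mapping space of $\cC$, and that a filler of the box yields a filler of the horn. We keep the notations $\cC$, $\W$, $B$ and $\pi$ of Section \ref{sec:tw}, and we fix $n\geq2$.

\subsection{Faces of the cube}

Let $g:T=\Delta^{n_{1}}\vee\dots\vee\Delta^{n_{p}}\hookrightarrow\Delta^{n}$ be an injective necklace map. The subsets of $[n]$ which contain the joints of $g(T)$ and consist of vertices of $g(T)$ span a face $P_{g}$ of the cube $P_{n}$. Every face arises from exactly one $g$. The facets come from the inclusions $\nu_{k}=\nu_{k,n-k}$, where the $k$th coordinate is $1$, and from the inner cofaces $\delta_{i}:\Delta^{n-1}\hookrightarrow\Delta^{n}$, where the $i$th coordinate is $0$.

Restriction to the beads identifies $P_{g}$ with $P_{n_{1}}\times\dots\times P_{n_{p}}$. We define
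$$
\pi_{g}:P_{g}\rightarrow\langle B_{T},\cC\rangle:\ (s_{1},\dots,s_{p})\mapsto\pi(s_{1})\cdots\pi(s_{p}).
$$

\begin{Lem}\label{lem:faces}
If $P_{g'}\subseteq P_{g}$, then $g'=ge$ for a necklace map $e$, and $\pi_{g}(s)=\pi_{g'}(s)\,e^{*}$ for all simplices $s$ of $P_{g'}$.
\end{Lem}
\begin{proof}
By fixing one coordinate at a time, we may assume that $P_{g'}$ is a facet of $P_{g}$. The coordinate in question belongs to an inner vertex of a bead. If it is fixed at $1$, that vertex becomes a joint. Then $e=\id\vee\nu_{k,l}\vee\id$, and the formula is \eqref{eq:M} applied to that bead. If it is fixed at $0$, that vertex is deleted. Then $e=\id\vee\delta_{i}\vee\id$, and the formula is \eqref{eq:T} applied to that bead.
\end{proof}

\subsection{The nerve of a locally Kan category}

Recall the homotopy extension property \cite[Chapter IV, \S 2]{GZ67}: for simplicial sets $Q'\subseteq Q$, every map from $(\{1\}\times Q)\cup(\Delta^{1}\times Q')$ to a Kan complex extends to $\Delta^{1}\times Q$.

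\begin{Thm}\label{thm:horn}
If $U\cC(a,b)$ is a Kan complex for all objects $a$ and $b$ of $\cC$, then $N^{hc}_{\V}(\cC)$ is a quasi-category in $\V$.
\end{Thm}
\begin{proof}
Let $0<j<n$ and let $(h_{g})_{g}$ be a horn from $a$ to $b$, as in \S\ref{sub:qcat}. Let $Z$ be the quiver which is $I$ at $(a,b)$ and initial elsewhere. Then each $h_{g}$ is a morphism $Z\rightarrow B_{T}$, and $\langle Z,\cC\rangle\simeq U\cC(a,b)$ is a Kan complex.

\emph{Filling the box.} For every injective $g$ landing in $\Lambda^{n}_{j}$, define
$$
\omega_{g}:P_{g}\rightarrow\langle Z,\cC\rangle:\ s\mapsto\pi_{g}(s)\,h_{g}.
$$
By Lemma \ref{lem:faces} and the equation $h_{ge}=e^{*}h_{g}$, the map $\omega_{g}$ restricts to $\omega_{g'}$ on every face $P_{g'}\subseteq P_{g}$. The maps $\nu_{k}$ for all $0<k<n$ and the maps $\delta_{i}$ for $i\neq j$ land in $\Lambda^{n}_{j}$. Two facets of a cube are disjoint or meet in a face, so the corresponding $\omega_{g}$ glue to a map on the union of all facets other than $P_{\delta_{j}}$.

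Write $P_{n}=\Delta^{1}\times Q$, where the first factor is the $j$th coordinate and $Q=(\Delta^{1})^{n-2}$. The union above is $(\{1\}\times Q)\cup(\Delta^{1}\times\partial Q)$. So our map extends to some $\omega:P_{n}\rightarrow\langle Z,\cC\rangle$.

The morphisms $x_{k}=h_{\nu_{k}}$ and the map $\omega$ form an $n$-datum on $Z$. Indeed, both sides of \eqref{eq:D1} are the value of $h$ on $\Delta^{k}\vee\Delta^{l-k}\vee\Delta^{n-l}\hookrightarrow\Delta^{n}$, and \eqref{eq:D2} says that $\omega$ extends $\omega_{\nu_{k}}$. By \eqref{eq:data}, we obtain $z:Z\rightarrow B_{n}$ with
$$
\nu_{k}^{*}z=h_{\nu_{k}}\quad(0<k<n)\qquad\text{and}\qquad\pi(-)z=\omega.
$$

\emph{The element $z$ is a filler.} We must show that $g^{*}z=h_{g}$ for every necklace map $g:T\rightarrow\Delta^{n}$ landing in $\Lambda^{n}_{j}$. Note that if this holds for $g$, then it holds for every composite $ge$.
\begin{enumerate}[(i)]
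\item Suppose $g$ sends some joint to a vertex $k$ with $0<k<n$. Then $g$ factors through $\nu_{k}$, and we are done.

\item Suppose $g=\delta_{i}$ with $i\neq j$. By \eqref{eq:data}, it suffices to show that $\delta_{i}^{*}z$ and $h_{\delta_{i}}$ have the same $(n-1)$-datum. For $0<k<n-1$, their composites with $\mu_{k,n-1-k}$ agree by (i) applied to $\delta_{i}\nu_{k,n-1-k}$. For a simplex $s$ of $P_{n-1}$, condition \eqref{eq:T} gives
$$
\pi(s)\,\delta_{i}^{*}z=\pi(\delta_{i}s)\,z=\omega(\delta_{i}s)=\pi(s)\,h_{\delta_{i}}.
$$

\item Suppose $g$ sends every joint to $0$ or $n$. Then one bead runs from $0$ to $n$, and the others are collapsed onto $0$ or $n$. That bead is a simplex of $\Lambda^{n}_{j}$, so it misses a vertex $i\neq j$, and necessarily $0<i<n$. Hence $g$ factors through $\delta_{i}$, and we conclude by (ii).\qedhere
\end{enumerate}
\end{proof}

Together, Corollary \ref{cor:adj}, Proposition \ref{prop:classical} and Theorem \ref{thm:horn} prove the theorem stated in the introduction.

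\begin{thebibliography}{Mer24}

\bibitem[AJ13]{AJ13}
M.~Anel and A.~Joyal, \emph{Sweedler theory for (co)algebras and the bar-cobar constructions}, arXiv:1309.6952 (2013).

\bibitem[Bro59]{Bro59}
E.~H.~Brown, Jr., \emph{Twisted tensor products, I}, Ann. of Math. (2) \textbf{69} (1959), 223--246.

\bibitem[Cor82]{Cor82}
J.-M.~Cordier, \emph{Sur la notion de diagramme homotopiquement coh\'erent}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{23} (1982), 93--112.

\bibitem[CP86]{CP86}
J.-M.~Cordier and T.~Porter, \emph{Vogt's theorem on categories of homotopy coherent diagrams}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 65--90.

\bibitem[DS11]{DS11}
D.~Dugger and D.~I.~Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. \textbf{11} (2011), 225--261.

\bibitem[GZ67]{GZ67}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

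\bibitem[HL20]{HL20}
J.~Holstein and A.~Lazarev, \emph{Categorical Koszul duality}, arXiv:2006.01705 (2020).

\bibitem[H\"or25]{Hor25}
F.~H\"ormann, \emph{Lectures on bar and cobar}, arXiv:2507.15133 (2025).

\bibitem[Lei00]{Lei00}
T.~Leinster, \emph{Homotopy algebras for operads}, arXiv:math/0002180 (2000).

\bibitem[LM23]{LM23}
W.~Lowen and A.~Mertens, \emph{Enriched quasi-categories and the templicial homotopy coherent nerve}, arXiv:2302.02484 (2023).

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Mer24]{Mer24}
A.~Mertens, \emph{Nerves of enriched categories via necklaces}, arXiv:2408.10049 (2024).

\bibitem[Swe69]{Swe69}
M.~E.~Sweedler, \emph{Hopf algebras}, W.~A.~Benjamin, 1969.

\end{thebibliography}

\end{document}
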